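\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\curl}{curl}
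\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SO}{SO}

\title[A short proof of the van der Merwe law]{A Short Proof of the van der Merwe Law\\ for Semi-Coherent Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corica and Spadaro (arXiv:2611.35951) proved that, in a two-well dislocation model with unconstrained defect geometry, an interface between two crystals with misfit $\beta$ has energy of order $\beta|\log\beta|$. We give a short, self-contained proof of their theorem. We work in discs of radius about $|\log\beta|/\beta$ lattice spacings, where a configuration of low energy has only $O(|\log\beta|^2)$ defect cores. Two applications of a pigeonhole lemma and Harnack's inequality then show that such a disc is essentially occupied by a single crystal. The argument needs no foliation and no compactness, and it gives the lower bound at a fixed lattice spacing.
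\end{abstract}

\maketitle

\section{Introduction}

When two crystals with slightly different lattice spacings are joined, a row of dislocations forms between them and relieves the strain. If the relative misfit is $\beta\ll1$, the dislocations lie about $1/\beta$ lattice spacings apart and each stores an energy of order $|\log\beta|$. The resulting energy per unit length,
\begin{equation}\label{e:law}
\gamma\sim\beta|\log\beta|,
\end{equation}
is known as the van der Merwe law \cite{FvdM,vdM}. Its counterpart for two slightly rotated grains is due to Read and Shockley \cite{RS}.

Corica and Spadaro \cite{CS} recently established \eqref{e:law} as a bound on the minimum of an energy over all arrangements of defects. The purpose of this paper is to prove their theorem, in the same generality, by elementary means.

\subsection{Background and motivation}
The model goes back to Lauteri and Luckhaus \cite{LL}, who proved the Read--Shockley scaling for its one-well version; see \cite{FGS} for the $\Gamma$-limit and \cite{ST} for a simplified upper bound construction. The lower bound in \cite{CS} extends the method of \cite{LL}. After the strain has been regularized, a foliation of perforated annuli and an iteration over scales give a density estimate for its curl. One then lets the lattice spacing tend to zero, using a rigidity theorem for incompatible fields with two wells, and reads off the bound from the jump set of a $BV$ limit. We know of no other proof.

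A second line of work concerns bodies with few dislocations. In linearized elasticity with core radius $\eps$, De Luca, Garroni and Ponsiglione \cite{DGP} treated energies of order $|\log\eps|$ by a discrete form of the ball construction of Jerrard \cite{J} and Sandier \cite{S}. Ginster \cite{G} reached the critical order $|\log\eps|^2$ of \cite{GLP}, without assuming the dislocations to be separated, by combining counting arguments with local modifications of the strain.

An interface contains far too many dislocations for these methods to apply to it as a whole. Our main observation is that the two-well problem can be localized at a length scale at which it falls exactly into the critical regime.

\subsection{The two-well model}
We use the setting of \cite{CS}. Fix $\tau_0,\lambda>0$ and let $\eps>0$ be the lattice spacing. A \emph{configuration} $(A,S)$ consists of a closed set $S\subset\R^2$ and a field $A\in L^1_{\rm loc}(\R^2;\R^{2\times2})$, with row-wise distributional curl supported in $S$, whose weak circulations satisfy
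\begin{equation}\label{e:quant}
\int_\gamma A\,\dot\gamma=0\qquad\text{or}\qquad\Big|\int_\gamma A\,\dot\gamma\Big|\ge\tau_0\eps
\end{equation}
along all closed rectifiable curves $\gamma$ in $\R^2\setminus S$. For $\mu\in(0,1)$ put
\[
K_\mu:=\SO(2)\cup\mu\SO(2),\qquad\beta:=1-\mu .
\]
Writing $B_r(S)$ for the $r$-neighborhood of $S$, the energy in an open set $\Omega$ is
\[
\F_\eps(A,S;\Omega):=\int_{\Omega\setminus B_{\lambda\eps}(S)}\dist^2(A,K_\mu)\dx+|B_{\lambda\eps}(S)\cap\Omega| .
\]

\subsection{Main result}
Given $\delta>0$, let $\mathcal C_\eps(\mu)$ be the set of configurations such that
\begin{equation}\label{e:bc}
A=\Id\quad\text{in }\{x_2>\delta\},\qquad A=\mu\,\Id\quad\text{in }\{x_2<-\delta\}.
\end{equation}
The interfacial energy in the square $Q_L:=(-L,L)^2$ is
\[
E_L:=\liminf_{\eps\to0^+}\ \inf_{(A,S)\in\mathcal C_\eps(\mu)}\eps^{-1}\F_\eps(A,S;Q_L).
\]

\begin{theorem}[Corica--Spadaro]\label{t:main}
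There are $\mu_0\in(0,1)$ and $C>0$, depending only on $\tau_0$ and $\lambda$, such that
\[
C^{-1}L\beta|\log\beta|\le E_L\le CL\beta|\log\beta|
\]
whenever $\mu_0<\mu<1$ and $L>\delta>0$.
\end{theorem}

Our proof gives the lower bound before the limit is taken: every $(A,S)\in\mathcal C_\eps(\mu)$ satisfies
\begin{equation}\label{e:fixed}
\F_\eps(A,S;Q_L)\ge C^{-1}\eps L\beta|\log\beta|\qquad\text{if}\quad 3\eps|\log\beta|\le\beta(L-\delta).
\end{equation}

\subsection{Ideas of the proof}
Take $\eps=1$, let $k$ be an integer comparable to $|\log\beta|$, and set $R:=k/\beta$. The square $Q_L$ contains about $L/R$ disjoint vertical columns of width $8R$, so it is enough to find energy of order $k^2$ in each. We show that a disc of radius comparable to $R$ with energy at most $\eta k^2$, for a small constant $\eta$, lies essentially in one well. A chain of such discs cannot lead from the lower crystal to the upper one. Localizing in this way is customary in the study of scaling laws for microstructures; see for instance \cite{CM}.

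In Section~\ref{s:rigidity} we prove the rigidity statements that we need. As in \cite[Section~2]{CS}, a curl-free field close to $K_\mu$ is approximated by a holomorphic function. A classical use of Harnack's inequality then handles one well and two wells together.

In Section~\ref{s:log} we consider at most $C\eta k^2$ cores and run the discrete ball construction twice, for $k$ steps each time. After the first run we erase the isolated clusters with zero Burgers vector, which leaves at most $C\eta k$ discs. The second run therefore has a step with no collision at all, and at this step the moduli of the Burgers vectors add up to at most $C\eta k$. The idea of looking for steps without collisions comes from \cite{DGP}, and that of modifying the strain to reduce the number of discs comes from \cite{G}. Since we need no sharp constants, a very short version of these arguments suffices.

In Section~\ref{s:lower} we conclude. Burgers vectors of total size $C\eta k=C\eta\beta R$ change the strain by only $C\eta\beta$ on average over the disc, which is too little to pass from one well to the other. The upper bound follows from an explicit formula in Appendix~\ref{a:upper}. The proofs use only textbook analysis, and no result of the papers cited above.

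\section{Rigidity for conformal wells}\label{s:rigidity}

This section has two goals: to show that a holomorphic function close to $K_\mu$ selects one well (Corollary~\ref{c:two}), and to extend a field from an annulus into its hole (Lemma~\ref{l:fill}). Both rest on Lemmas~\ref{l:holo} and~\ref{l:harnack}, which together give an interior, planar form of the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}.

\subsection{Complex notation}
We identify $x\in\R^2$ with $z=x_1+ix_2\in\C$. Each $M\in\R^{2\times2}$ acts as $Mz=M^+z+M^-\bar z$ for unique $M^\pm\in\C$, and its Frobenius norm satisfies $|M|^2=2|M^+|^2+2|M^-|^2$. For $q\in\C$ let $[q]$ be the matrix of $z\mapsto qz$. Then $\SO(2)=\{[q]:|q|=1\}$ and
\begin{equation}\label{e:dist}
\dist^2(M,K_\mu)=2\dist^2\big(|M^+|,\{1,\mu\}\big)+2|M^-|^2 .
\end{equation}
This also holds for $K_1=\SO(2)$. We denote the one-well energy on a set $X$ by
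\[
\E(A;X):=\int_X\dist^2(A,\SO(2))\dx .
\]

With $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$ we have
\begin{equation}\label{e:curl}
\curl A=\partial_1(Ae_2)-\partial_2(Ae_1)=2i\,(\bar\partial A^+-\partial A^-).
\end{equation}
Let $A\in L^1_{\rm loc}$ be curl-free in an open set $U$. Its weak circulation along a closed curve in $U$ is the circulation of any sufficiently fine mollification of $A$. It depends only on the homology class of the curve in $U$, and it equals the line integral on almost every circle in $U$ with a given center. If all circulations vanish, then $A$ is a gradient. If $f$ is holomorphic, then $[f]$ is curl-free and its circulation along $\gamma$ is $\int_\gamma f\,\mathrm dz$.

\subsection{Rigidity of holomorphic functions}
We first reduce curl-free fields to holomorphic functions by means of the Beurling transform.

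\begin{lemma}\label{l:holo}
Let $U\subset\C$ be open and let $A\in L^2(U;\R^{2\times2})$ be curl-free. Then there is a holomorphic function $f$ on $U$ with $\|A^+-f\|_{L^2(U)}\le\|A^-\|_{L^2(U)}$.
\end{lemma}

\begin{proof}
Extend $A^-$ by zero and define $g\in L^2(\C)$ through its Fourier transform by $\hat g=(\bar\xi/\xi)\widehat{A^-}$, where $\xi=\xi_1+i\xi_2$. Then $\bar\partial g=\partial A^-$ and $\|g\|_{L^2(\C)}=\|A^-\|_{L^2(U)}$. By \eqref{e:curl}, $f:=A^+-g$ satisfies $\bar\partial f=0$ in $U$, so it is holomorphic by Weyl's lemma.
\end{proof}

\begin{lemma}[One well]\label{l:harnack}
Let $V\Subset U$ be two concentric open discs or two concentric open annuli. For every holomorphic function $f$ on $U$ there is $q\in\C$ with $|q|=1$ and
\[
\sup_V\big(|f-q|+|f'|\big)\le C(U,V)\int_U\big||f|-1\big|\dx .
\]
\end{lemma}

\begin{proof}
Call the integral $\theta$ and assume that it is finite. Fix connected open sets $V_1,V_2$ with $V\Subset V_1\Subset V_2\Subset U$. The mean value inequality for $|f|$ gives $|f|\le1+C_1\theta$ in $V_2$. Choose $z_0\in V$ with $\big||f(z_0)|-1\big|\le\theta/|V|$, and write $f(z_0)=|f(z_0)|\,q$ with $|q|=1$. The harmonic function
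\[
h:=1+C_1\theta-\operatorname{Re}(\bar qf)
\]
is nonnegative in $V_2$, and $h(z_0)\le C\theta$. By Harnack's inequality $h\le C\theta$ in $V_1$, and the interior gradient estimate gives $|f'|=|\nabla h|\le C\theta$ in $V$. Since $|f(z_0)-q|\le C\theta$, the bound on $f-q$ follows by integrating along paths in $V$.
\end{proof}

\begin{corollary}[Two wells]\label{c:two}
There is a universal constant $c_1>0$ such that the following holds for all $\mu\in(0,1)$ and $R>0$. If $f$ is holomorphic in $B_{2R}$ and
\[
\int_{B_{2R}}\dist\big(|f|,\{1,\mu\}\big)\dx\le c_1\beta R^2,
\]
then there is $s\in\{1,\mu\}$ such that $\big||f|-s\big|<\beta/4$ everywhere in $B_R$.
\end{corollary}

\begin{proof}
We may take $R=1$ and $c_1\le1$. Then $\int_{B_2}\big||f|-1\big|\dx\le(1+4\pi)\beta$, so $|f'|\le C\beta$ in $B_1$ by Lemma~\ref{l:harnack}. Thus $g:=\beta^{-1}\dist(|f|,\{1,\mu\})$ is $C$-Lipschitz in $B_1$, with $C$ universal. If $g(z)\ge\frac14$ for some $z\in B_1$, then $g\ge\frac18$ in $B_1\cap B_{1/(8C)}(z)$, which contradicts $\int_{B_1}g\dx\le c_1$ when $c_1$ is small. Hence $g<\frac14$ in $B_1$, and the claim follows because $B_1$ is connected.
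\end{proof}

\subsection{Filling an annulus}
For a closed disc $D=\ov B_r(a)$ we write $tD:=\ov B_{tr}(a)$, and we call $T_D:=\{r/2<|z-a|<r\}$ the \emph{collar} of $D$. The next lemma replaces whatever lies inside a defect-free collar by a single dislocation with the same Burgers vector.

\begin{lemma}[Filling]\label{l:fill}
Let $D$ be a closed disc with center $a$, and let $A\in L^2(T_D;\R^{2\times2})$ be curl-free, with counterclockwise circulation $b\in\C$. Set
\[
p_D(z):=\frac{b}{2\pi i\,(z-a)}\quad\text{for }z\in\C\setminus\tfrac12D,\qquad p_D:=0\quad\text{in }\tfrac12D .
\]
Then there is $A_D\in L^2(D;\R^{2\times2})$ such that $A_D=A$ a.e.\ in $D\setminus\frac78D$, the field $A_D-[p_D]$ is curl-free in the interior of $D$, and, with a universal constant $C$,
\begin{equation}\label{e:fill}
|b|^2+\E(A_D;D)\le C\,\E(A;T_D).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may assume $D=\ov B_1$. Let $\theta:=\E(A;T_D)^{1/2}$ and $V:=\{\frac58<|z|<\frac78\}$. By Lemma~\ref{l:holo} and \eqref{e:dist} there is a holomorphic $f$ with $\|A-[f]\|_{L^2(T_D)}\le C\theta$, and hence $\int_{T_D}\big||f|-1\big|\dx\le C\theta$. Lemma~\ref{l:harnack} now gives $q$ with $|q|=1$ and
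\[
\|A-[q]\|_{L^2(V)}\le C\theta .
\]
The field $A-[q]$ has circulation $b$ on the circles $\partial B_r\subset V$. Integrating in $r$ we get $|b|\le C\theta$.

The field $A-[q+p_D]$ is curl-free in $T_D$ with zero circulation, so it equals $\nabla v$ for some $v\in H^1(T_D;\R^2)$ with $\int_Vv\dx=0$. By Poincar\'e's inequality $\|v\|_{H^1(V)}\le C\theta$. Fix a smooth function $\zeta$ equal to $0$ in $B_{5/8}$ and to $1$ outside $B_{7/8}$, and put
\[
A_D:=[q+p_D]+\nabla(\zeta v).
\]
Then $A_D-[p_D]$ is a gradient, $A_D=A$ outside $B_{7/8}$, and $\|A_D-[q]\|_{L^2(B_{7/8})}\le C\theta$.
\end{proof}

\section{Logarithmic estimate for few cores}\label{s:log}

Here we show that if $k$ dyadic scales are available, and both the energy and the number of cores are small compared with $k^2$, then the total Burgers vector is smaller than their sum by a factor of order $k$. Only the well $\SO(2)$ appears in this section.

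\subsection{Notation and a covering lemma}
A \emph{disc family} is a finite, possibly empty, family $\B$ of pairwise disjoint closed discs. We write $\cup\B$ for its union, $\#\B$ for its cardinality and $\Sigma(\B)$ for the sum of its radii.

Two intersecting closed discs lie in a closed disc whose radius is the sum of their radii. Repeating this replacement turns any finite collection of closed discs into a disc family, called a \emph{merging} of the collection, without increasing the cardinality or the sum of the radii. The following lemma is the ball construction of \cite{J,S} in discrete time, as in \cite{DGP}.

\begin{lemma}[Choice of a step]\label{l:step}
Let $\B$ be a disc family, $\nu$ a finite positive Borel measure on $\C$, and $k\ge1$ an integer. Then there is a disc family, split into two parts $\G$ and $\M$, such that:
\begin{itemize}
\item[(i)] each disc of $\B$ lies in a disc of $\G\cup\M$, each disc of $\G\cup\M$ contains a disc of $\B$, and $\Sigma(\G\cup\M)\le2^k\Sigma(\B)$;
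\item[(ii)] $\#\M\le2\#\B/k$;
\item[(iii)] $D\cap(\cup\B)\subset\frac12D$ for every $D\in\G$, and $\sum_{D\in\G}\nu(T_D)\le2\nu(\C)/k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\B_0:=\B$ and let $\B_{j+1}$ be a merging of $\{2D:D\in\B_j\}$. The nonnegative numbers
\[
n_j:=\#\B_j-\#\B_{j+1},\qquad\nu_j:=\nu\big((\cup\B_{j+1})\setminus(\cup\B_j)\big),\qquad0\le j<k,
\]
satisfy $\sum_jn_j\le\#\B$ and $\sum_j\nu_j\le\nu(\C)$. Each of the inequalities $n_j\le2\#\B/k$ and $\nu_j\le2\nu(\C)/k$ therefore fails for fewer than $k/2$ indices, and we fix $j$ for which both hold.

Let $\M$ consist of the discs of $\B_{j+1}$ that contain at least two discs of $\B_j$, and let $\G:=\B_{j+1}\setminus\M$. Then (i) holds by construction, and $\#\M\le n_j$. A disc $D\in\G$ took no part in the last merging, so $\frac12D$ belongs to $\B_j$ and is the only disc of $\B_j$ that meets $D$. The collars of these discs are thus disjoint subsets of $(\cup\B_{j+1})\setminus(\cup\B_j)$, and (iii) follows.
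\end{proof}

\subsection{The estimate}
Let $\Omega$ be an open disc, $\B$ a disc family with $\cup\B\subset\Omega$, and $A\in L^2(\Omega\setminus\cup\B;\R^{2\times2})$ a curl-free field. For $D\in\B$ let $b(A,D)$ be the counterclockwise circulation of $A$ along a concentric circle slightly larger than $\partial D$. We call $(A,\B)$ \emph{quantized in $\Omega$} if the sum of $b(A,D)$ over any subfamily of $\B$ is either zero or of modulus at least $\tau_0$.

\begin{theorem}\label{t:log}
There are $c_0,C>0$, depending only on $\tau_0$, for which the following is true. Let $(A,\B)$ be quantized in $\Omega$ and let $k\ge1$ be an integer. Let $W\subset\Omega$ be an open set such that
\begin{equation}\label{e:room}
\text{every closed disc of radius at most $4^k\Sigma(\B)$ that contains a disc of $\B$ lies in $W$,}
\end{equation}
and assume that
\[
m:=\#\B+\E(A;W\setminus\cup\B)\le c_0k^2 .
\]
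Then there are $\wt A\in L^2(\Omega;\R^{2\times2})$ and $p\in L^\infty(\Omega;\C)$ such that $\wt A=A$ in $\Omega\setminus W$, the field $\wt A-[p]$ is curl-free in $\Omega$, and
\[
\E(\wt A;W)\le Cm,\qquad\|p\|_{L^1(\Omega)}\le C\,\frac mk\,\diam\Omega .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: erasing neutral clusters.}
Apply Lemma~\ref{l:step} to $\B$ and to the measure $\nu(X):=\E(A;X\cap W\setminus\cup\B)$. The discs of the resulting family $\G\cup\M$ lie in $W$ by \eqref{e:room}. For $D\in\G\cup\M$ let $b_D$ be the sum of $b(A,D')$ over the discs $D'\in\B$ contained in $D$. If $D\in\G$, then $A$ is curl-free in $T_D$ with circulation $b_D$, so Lemma~\ref{l:fill} gives
\begin{equation}\label{e:squares}
\sum_{D\in\G}\big(|b_D|^2+\E(A_D;D)\big)\le C\sum_{D\in\G}\nu(T_D)\le C\,\frac mk .
\end{equation}
Let $\B':=\M\cup\{D\in\G:b_D\ne0\}$. Each nonzero $b_D$ has modulus at least $\tau_0$. Hence \eqref{e:squares} and Lemma~\ref{l:step}(ii) show that, for $c_0$ small,
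\begin{equation}\label{e:few}
\#\B'\le C\,\frac mk\le Cc_0k<\frac k2 .
\end{equation}

Define $A'$ on $\Omega\setminus\cup\B'$ by $A':=A_D$ in each $D\in\G$ with $b_D=0$, and $A':=A$ elsewhere. For such a disc $p_D=0$, so $A'$ is curl-free in its interior. Moreover $A'=A$ in a neighborhood of $\partial D$ that is disjoint from $\cup\B$. Thus $A'$ is curl-free in all of $\Omega\setminus\cup\B'$. Since $b(A',D)=b_D$ for $D\in\B'$, the pair $(A',\B')$ is again quantized in $\Omega$. By \eqref{e:squares} we have $\E(A';W\setminus\cup\B')\le Cm$.

\medskip
\noindent\emph{Step 2: a step without collisions.}
Apply Lemma~\ref{l:step} to $\B'$ and $\nu'(X):=\E(A';X\cap W\setminus\cup\B')$, obtaining $\G'$ and $\M'$. By \eqref{e:few} we have $\#\M'<1$, that is, $\M'=\emptyset$. So $\G'$ covers $\cup\B'$. Each disc of $\G'$ contains a disc of $\B$ and has radius at most $4^k\Sigma(\B)$, hence lies in $W$.

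For $D\in\G'$ let $b'_D$ be the circulation of $A'$ in $T_D$, and let $A'_D$ and $p_D$ be given by Lemma~\ref{l:fill} applied to $A'$. As in \eqref{e:squares},
\[
\sum_{D\in\G'}\big(|b'_D|^2+\E(A'_D;D)\big)\le C\,\frac mk .
\]
Since $(A',\B')$ is quantized, $|b'_D|\le|b'_D|^2/\tau_0$, and therefore $\sum_{D\in\G'}|b'_D|\le Cm/k$.

Set $\wt A:=A'_D$ in each $D\in\G'$ and $\wt A:=A'$ elsewhere, and let $p:=\sum_{D\in\G'}p_D$. Then $\wt A=A$ outside $W$ and $\E(\wt A;W)\le Cm$. Each $p_D$ is holomorphic outside $\frac12D$. Hence $\wt A-[p]$ is curl-free in the interior of each $D\in\G'$, by Lemma~\ref{l:fill}, and also in $\Omega\setminus\bigcup_{D\in\G'}\frac78D$, where $\wt A=A'$. These open sets cover $\Omega$. Finally, $\int_\Omega|z-a|^{-1}\dx\le2\pi\diam\Omega$ for $a\in\Omega$, so that $\|p\|_{L^1(\Omega)}\le\diam\Omega\sum_{D\in\G'}|b'_D|$.
\end{proof}

\section{Energy lower bound}\label{s:lower}

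Replacing $(A,S)$ by $(A(\eps\,\cdot),S/\eps)$ and $(L,\delta)$ by $(L/\eps,\delta/\eps)$ divides circulations by $\eps$ and the energy by $\eps^2$. It therefore suffices to prove \eqref{e:fixed} for $\eps=1$. We assume $\beta<e^{-2}$ and set
\begin{equation}\label{e:scales}
k:=\big\lfloor\tfrac12|\log\beta|\big\rfloor,\qquad R:=\frac k\beta,\qquad\text{so that}\quad k\ge\tfrac14|\log\beta|,\quad\beta\le7^{-k},\quad R\ge7^k .
\end{equation}

\begin{definition}
A disc $B_R(a)$ \emph{has phase} $s\in\{1,\mu\}$ for the field $A$ if
\[
\Big|\Big\{z\in B_R(a):\ \big||A^+(z)|-s\big|\ge\beta/2\Big\}\Big|\le R^2/4 .
\]
\end{definition}

\begin{proposition}\label{p:phase}
There are $\eta\in(0,1)$ and $\beta_0\in(0,e^{-2})$, depending only on $\tau_0$ and $\lambda$, such that the following holds for $\beta<\beta_0$. If $(A,S)$ is a configuration with $\eps=1$ and
\[
\F_1(A,S;B_{4R}(a))\le\eta k^2,
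\]
then $B_R(a)$ has a phase.
\end{proposition}

\begin{proof}
Let $a=0$. The constants $C$ below depend only on $\tau_0$ and $\lambda$.

\medskip
\noindent\emph{Step 1: covering the cores.}
Take $\beta_0$ so small that $R\ge2\lambda$. Let $Y$ be a maximal subset of $S\cap B_{3R+\lambda}$ whose points are at mutual distance at least $2\lambda$. The discs $\ov B_{3\lambda}(y)$, $y\in Y$, cover $B_\lambda(S)\cap B_{3R}$. The discs $B_\lambda(y)$ are disjoint and lie in $B_\lambda(S)\cap B_{4R}$, so
\[
\#Y\le\frac{\eta k^2}{\pi\lambda^2}\le\frac{k^2}{\pi\lambda^2}.
\]
Since $R\ge7^k$, we can decrease $\beta_0$, depending only on $\lambda$, so that
\begin{equation}\label{e:large}
2\cdot5^k\,\#Y<R,\qquad 6\lambda\,4^k\,(1+\#Y)<5^k .
\end{equation}
By the first inequality there is $\rho\in(2R,3R)$ with $\big||y|-\rho\big|>5^k$ for all $y\in Y$. Put
\[
\Omega:=B_\rho,\qquad W:=\bigcup_{y\in Y\cap\Omega}B_{5^k}(y)\subset\Omega,
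\]
and let $\B$ be a merging of $\{\ov B_{3\lambda}(y):y\in Y\cap\Omega\}$. Then $\#\B\le\#Y$ and $\Sigma(\B)\le3\lambda\#Y$. A disc as in \eqref{e:room} contains a point of $Y\cap\Omega$ and, by \eqref{e:large}, has diameter less than $5^k$. So \eqref{e:room} holds, and in particular $\cup\B\subset W$. From $\beta\le7^{-k}$ we also get
\begin{equation}\label{e:W}
\beta^2|W|\le\pi\,\#Y\le C\eta k^2=C\eta\beta^2R^2 .
\end{equation}

Since $3\lambda<5^k$, the discs $\ov B_{3\lambda}(y)$ with $y\in Y\setminus\Omega$ do not meet $\Omega$, so $\B$ covers $B_\lambda(S)\cap\Omega$. Hence $A$ is curl-free and square integrable in the connected open set $\Omega\setminus\cup\B$, which does not meet $S$. Given a subfamily of $\B$, surround each of its discs by a slightly larger circle, and join these circles to a base point by paths in $\Omega\setminus\cup\B$ traversed once in each direction. Condition \eqref{e:quant} for this closed curve shows that $(A,\B)$ is quantized in $\Omega$.

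\medskip
\noindent\emph{Step 2: removing the defects.}
Every matrix $M$ satisfies
\[
\dist(M,K_\mu)\le\dist(M,\SO(2))\le\dist(M,K_\mu)+\sqrt2\,\beta .
\]
The second inequality and \eqref{e:W} give $\#\B+\E(A;W\setminus\cup\B)\le C\eta k^2$. For small $\eta$ we may thus apply Theorem~\ref{t:log}. By the first inequality and $k=\beta R$, the resulting $\wt A$ and $p$ satisfy
\begin{equation}\label{e:small}
\int_\Omega\dist^2(\wt A,K_\mu)\dx\le C\eta\beta^2R^2,\qquad\|p\|_{L^1(\Omega)}\le C\eta\beta R^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: choice of the well.}
The field $\wt A-[p]$ is curl-free in $\Omega$, and $(\wt A-[p])^-=\wt A^-$. By Lemma~\ref{l:holo}, \eqref{e:dist} and \eqref{e:small} there is a holomorphic function $f$ on $\Omega$ with $\|\wt A^+-p-f\|_{L^2(\Omega)}\le C\sqrt\eta\,\beta R$. Using the Cauchy--Schwarz inequality, and \eqref{e:dist} and \eqref{e:small} once more, we obtain
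\begin{equation}\label{e:L1}
\int_\Omega|\wt A^+-f|\dx\le C\sqrt\eta\,\beta R^2,\qquad\int_\Omega\dist\big(|f|,\{1,\mu\}\big)\dx\le C\sqrt\eta\,\beta R^2 .
\end{equation}
For small $\eta$, Corollary~\ref{c:two} yields $s\in\{1,\mu\}$ with $\big||f|-s\big|<\beta/4$ in $B_R$. A point of $B_R$ at which $\big||A^+|-s\big|\ge\beta/2$ then belongs to $W$ or to $\{|\wt A^+-f|\ge\beta/4\}$. By \eqref{e:W}, \eqref{e:L1} and Chebyshev's inequality, these two sets have total area at most $C\sqrt\eta\,R^2$. This is at most $R^2/4$ if $\eta$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\mu_0:=1-\beta_0$. The upper bound follows from Lemma~\ref{l:upper}, because $|\log\beta|\ge2$. For the lower bound we prove \eqref{e:fixed} with $\eps=1$. Its hypothesis implies $L\ge\delta+6R$. Let $(A,S)\in\mathcal C_1(\mu)$.

We claim that every column $P:=(t-4R,t+4R)\times(-L,L)$ satisfies $\F_1(A,S;P)>\eta k^2$. Suppose not. Let $J$ be the least integer with $JR\ge\delta+R$, and let $a_j:=(t,jR)$ for $|j|\le J$. Since $JR+4R\le L$, all the discs $B_{4R}(a_j)$ lie in $P$. By Proposition~\ref{p:phase}, each $B_R(a_j)$ has a phase $s_j$.

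The intersection $B_R(a_j)\cap B_R(a_{j+1})$ contains a disc of radius $R/2$, whose area exceeds $R^2/2$. At some point of it, $|A^+|$ is therefore at distance less than $\beta/2$ from both $s_j$ and $s_{j+1}$, and this forces $s_j=s_{j+1}$. But \eqref{e:bc} gives $s_{-J}=\mu$ and $s_J=1$. This contradiction proves the claim.

The square $Q_L$ contains $\lfloor L/(4R)\rfloor\ge L/(8R)$ disjoint columns. By \eqref{e:scales},
\[
\F_1(A,S;Q_L)\ge\frac{L}{8R}\,\eta k^2=\frac\eta8\,L\beta k\ge\frac\eta{32}\,L\beta|\log\beta| .
\]
This proves \eqref{e:fixed}. For fixed $\mu$ and $L>\delta$, the hypothesis of \eqref{e:fixed} holds for all small $\eps$, so $E_L\ge\frac{\eta}{32}L\beta|\log\beta|$. \qed

\begin{remark}
The chain of discs works because the phase takes only two values, so that small errors do not accumulate along a column. Rotations, in contrast, can drift slowly. For this reason the argument does not by itself give the Read--Shockley bound of \cite{LL} or the variant with misorientation discussed in a remark of \cite{CS}. Nor does it yield the multiwell rigidity and compactness results of \cite{CS}, which are of independent interest.
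\end{remark}

\appendix

\section{The upper bound construction}\label{a:upper}

As in \cite{CS}, the competitor is a row of dislocations with spacing of order $\eps/\beta$. We write it in closed form, using the classical device of summing a periodic row of poles to a cotangent (see for instance \cite{HL}).

\begin{lemma}\label{l:upper}
For all $\mu\in(0,1)$ and $L>\delta>0$ we have $E_L\le C(\tau_0,\lambda)\,L\beta(1+|\log\beta|)$.
\end{lemma}

\begin{proof}
Consider the $1$-periodic functions
\[
g(z):=\frac1{1-e^{2\pi iz}}=\frac{1+i\cot\pi z}2,\qquad v(z):=\sum_{n\ge1}\frac{e^{\pm2\pi inz}}{2\pi in}\quad\text{for }\pm x_2>0 .
\]
The function $g$ is holomorphic except for simple poles at the integers, each with residue $-1/(2\pi i)$. Moreover $v'=g-1$ for $x_2>0$ and $v'=g$ for $x_2<0$. Fix a smooth function $\zeta=\zeta(x_2)$ equal to $0$ for $|x_2|\le\frac12$ and to $1$ for $|x_2|\ge1$, and set
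\[
G:=[g]-\nabla(\zeta v).
\]
This field is $1$-periodic, and it is smooth and curl-free in $\C\setminus\Z$ with all circulations in $\Z$. It equals $\Id$ for $x_2>1$ and $0$ for $x_2<-1$. For $|x_1|\le\frac12$ and $|x_2|\le1$ it satisfies $|G(z)|\le C/|z|$; in particular it is locally integrable. Now define
\[
\ell:=\frac{\tau_0\eps}\beta,\qquad A(z):=\mu\,\Id+\beta\,G(z/\ell),\qquad S:=\ell\Z\subset\C .
\]
The circulations of $A$ lie in $\beta\ell\Z=\tau_0\eps\Z$, so $(A,S)\in\mathcal C_\eps(\mu)$ as soon as $\ell<\delta$. The energy in each strip $\{|x_1-j\ell|\le\ell/2\}$, $j\in\Z$, is at most
\[
\pi\lambda^2\eps^2+C\beta^2\ell^2\int_{\{\lambda\eps\le|z|\le2\ell\}}\frac{\mathrm dx}{|z|^2}\le C(\tau_0,\lambda)\,\eps^2(1+|\log\beta|).
\]
At most $2L\beta/(\tau_0\eps)+2$ of these strips meet $Q_L$. Summing over them, dividing by $\eps$ and letting $\eps\to0$ completes the proof.
\end{proof}

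\end{document}
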